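# Gröbner degenerations and Mumford stability of determinantal and Schubert singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional local ring $(R,\mathfrak m)$ is Lech-stable if $e(I)\le d!\cdot\operatorname{length}(R/I)$ for every $\mathfrak m$-primary ideal $I$. This implies semistability in the sense of [Mumford '77]. We prove that all generic determinantal rings are Lech-stable; the case of maximal minors is due to [Ma–Smirnov '25]. We prove the same for Pfaffian rings, Hibi rings, minuscule and covexillary Schubert varieties, and symmetric powers of smooth varieties, in every characteristic. Over $\mathbb C$ we also treat nilpotent orbit closures in $\mathfrak{gl}_n$, spherical Schubert varieties in affine Grassmannians of type ADE, and Coulomb branches of quiver gauge theories. The proofs degenerate the variety and apply a weighted form of Lech's inequality to each component of the limit.

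## 1. Introduction

### 1.1. Overview

Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d$, and let $e(I)$ be the Hilbert–Samuel multiplicity of an $\mathfrak m$-primary ideal $I$. C. Lech [Lech] proved that
$$e(I)\le d!\,e(\mathfrak m)\operatorname{length}(R/I).$$
The best constant that can replace $e(\mathfrak m)$ is the **Lech–Mumford constant**
$$c_{\rm LM}(R)=\sup_I\frac{e(I)}{d!\operatorname{length}(R/I)}.$$
High powers of any ideal show that $c_{\rm LM}(R)\ge1$. Following L. Ma and I. Smirnov [MS], call $R$ **Lech-stable** if $c_{\rm LM}(R)=1$. Such a ring obeys the same bound as a regular ring, however large its multiplicity is. We call a variety Lech-stable if its local rings at all closed points are.

The constant arose in geometric invariant theory. D. Mumford [M, §3] called $R$ **semistable** if $c_{\rm LM}(R[[T]])=1$, and proved that an asymptotically Chow semistable projective variety has only semistable singularities. Lech-stability implies semistability. In positive dimension it also implies Mumford's stronger notion of stability [MS].

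Deciding which singularities are semistable has been an open problem since [M]. One ideal suffices to prove instability, whereas a proof of semistability must control all ideals. In arbitrary dimension, the families settled in [MS] are simple normal crossings, which are semistable, and rings defined by the *maximal* minors of a generic matrix, which are Lech-stable. As far as we know, even semistability was open for determinantal rings in general, and hence for Schubert varieties in Grassmannians.

We settle the problem for these varieties and for several other standard families. Each of the following is Lech-stable:

* generic determinantal varieties of any size and rank, Pfaffian varieties, and more generally spectra of graded algebras with straightening law on distributive lattices;
* Schubert varieties in Grassmannians and in all other minuscule flag varieties;
* covexillary Schubert varieties in the complete flag variety;
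* over $\mathbb C$, Coulomb branches of quiver gauge theories, spherical Schubert varieties in affine Grassmannians of type ADE, and nilpotent orbit closures in $\mathfrak{gl}_n$;
* symmetric powers of smooth varieties.

Our method is as follows. Degenerate the variety to a union of simple components. Multiplicity is additive over the components, but colength is not, because one monomial can lie on many of them. Applying Lech's inequality to each component therefore overcounts. We prove a version of the inequality in which each monomial has a weight determined by its zero exponents. For the degenerations that we use, the weights that a monomial receives from all components add up to at most one.

### 1.2. Some related work

J. Shah [Sh] found necessary conditions for semistability of surface singularities. Ma and Smirnov [MS] proved that semistable singularities are semi-log canonical under mild hypotheses, and established the semistability of many surface singularities. C. Huneke, L. Ma, P. H. Quy and I. Smirnov [HMQS] conjectured that, for an isolated singularity, Lech's inequality holds with constant $1+\varepsilon$ for ideals of large colength. H.-G. Chen and F. Liu [CL] recently proved this. Our bounds have constant $1$ and hold for every ideal, and most of our singularities are not isolated.

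Reduction to monomial ideals goes back to [Lech]. Degenerations are used to bound $c_{\rm LM}$ in [M, MS], and Lemma 2.1 is a version of that argument. Bounding the integral of a convex function by a weighted sum over the vertices of a triangulation is standard in the study of Chow stability of toric varieties; see [GKZ, LLSW] and especially K. L. Lee [Lee]. Lemma 3.1 is this bound for the Freudenthal triangulation, proved by the threshold rounding that underlies the Lovász extension [Lo]. Our contributions are the resulting inequality for ideals (Theorem 3.2), the two criteria that it yields (Theorems 4.1 and 5.1), and their applications.

For covexillary varieties we use a degeneration of Kazhdan–Lusztig ideals due to L. Li and A. Yong [LY]. For Coulomb branches we use the filtration of A. Braverman, M. Finkelberg and H. Nakajima [BFN1], together with chambers that A. Weekes [W] used to find generators.

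### 1.3. Organization and summary of results

Section 2 collects background on multiplicities, degenerations and Schubert varieties. Section 3 proves the weighted Lech inequality. Section 4 states a criterion in terms of posets, followed by our results on determinantal and Schubert varieties (Theorems 4.4–4.6). Section 5 states a criterion that allows for a Weyl group, followed by our results on Coulomb branches and symmetric powers (Theorems 5.2 and 5.3). The theorems of these two sections are proved in Section 6. Section 7 lists cases that remain open.

## 2. Preliminaries

Throughout, $k$ is an algebraically closed field of any characteristic, and $\mathbb N=\{0,1,2,\dots\}$. Algebras are commutative.

### 2.1. Colength and volume

Let $A$ be a finitely generated $k$-algebra of dimension at most $d$. An ideal $I$ is **cofinite** if its **colength** $\operatorname{col}(I)=\dim_kA/I$ is finite. We allow $I=A$. Its **volume** is
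$$\operatorname{vol}_d(I)=\lim_{n\to\infty}\frac{\operatorname{col}(I^n)}{n^d}=\frac1{d!}\sum_{\mathfrak m}e(IA_{\mathfrak m}),$$
where the sum is over the maximal ideals of height $d$ that contain $I$.

We say that $A$ **satisfies $\mathrm L_d$** if $\dim A\le d$ and $\operatorname{vol}_d(I)\le\operatorname{col}(I)$ for all cofinite $I$. If $A$ is equidimensional of dimension $d$, this says exactly that $\operatorname{Spec}A$ is Lech-stable.

We need four known facts.

* **(F1)** If $A$ is reduced, then $\operatorname{vol}_d(I)=\sum_{\mathfrak p}\operatorname{vol}_d(I\cdot A/\mathfrak p)$, summed over the minimal primes.
* **(F2)** If $A\subseteq A'$ is a module-finite extension of domains of rank $\rho$, then $\operatorname{vol}_d(IA')=\rho\operatorname{vol}_d(I)$.
* **(F3)** The constant $c_{\rm LM}$ depends only on the completion, and $c_{\rm LM}(R[[T]])\le c_{\rm LM}(R)$. Hence the product of a Lech-stable variety with an affine space is Lech-stable.
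* **(F4)** For a cofinite monomial ideal $J\subseteq k[x_1,\dots,x_d]$, the number $\operatorname{vol}_d(J)$ is the volume of the complement in $\mathbb R^d_{\ge0}$ of the Newton polyhedron of $J$.

Facts (F1) and (F2) are cases of the associativity formula [SH, Theorem 11.2.4]. For (F3) see [M, §3] and [MS], and for (F4) see [T].

### 2.2. Degenerations

Let $\Gamma$ be a commutative monoid with a well-ordering such that $\gamma<\gamma'$ implies $\gamma+\delta<\gamma'+\delta$. A **filtration** of $A$ is an increasing family of subspaces $A_{\le\gamma}$ with union $A$, such that $1\in A_{\le0}$ and $A_{\le\gamma}A_{\le\delta}\subseteq A_{\le\gamma+\delta}$. Put $\operatorname{gr}A=\bigoplus_\gamma A_{\le\gamma}/A_{<\gamma}$.

For example, a term order on a polynomial ring $S$ filters each quotient $S/\mathfrak a$, with associated graded ring $S/\operatorname{in}(\mathfrak a)$. Positive integer weights on the variables give a filtration in the same way.

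**Lemma 2.1.** *Let $A$ be a finitely generated filtered algebra. Let $D$ be a finitely generated $\Gamma$-graded algebra of dimension at most $d$, with a graded surjection $D\to\operatorname{gr}A$. Then $\dim A\le d$. For a cofinite ideal $I\subseteq A$, the preimage $I^*\subseteq D$ of $\operatorname{gr}I$ satisfies*
$$\operatorname{col}(I^*)=\operatorname{col}(I),\qquad \operatorname{vol}_d(I^*)\ge\operatorname{vol}_d(I).$$
*Thus $A$ satisfies $\mathrm L_d$ if $\operatorname{vol}_d\le\operatorname{col}$ for the homogeneous cofinite ideals of $D$.*

*Proof.* Since $\Gamma$ is well-ordered, a homogeneous basis of $\operatorname{gr}A/\operatorname{gr}I$ lifts to a basis of $A/I$. This gives the equality. Since $(I^*)^n\subseteq(I^n)^*$, we get
$$\operatorname{col}(I^n)\le\operatorname{col}((I^*)^n)=O(n^d).$$
Taking $I$ maximal shows that $\dim A\le d$. Dividing by $n^d$ gives the inequality of volumes. ∎

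### 2.3. Schubert and Kazhdan–Lusztig varieties

Let $X_w$ be a Schubert variety in a flag variety $G/P$, indexed by a minimal coset representative $w$ of length $\ell(w)$. For $v\le w$, let $\Omega_v$ be the opposite Schubert cell. The **Kazhdan–Lusztig variety** $\mathcal N_{v,w}=X_w\cap\Omega_v$ is an irreducible affine variety of dimension $\ell(w)-\ell(v)$.

Each point of $X_w$ has a neighbourhood isomorphic to $\mathcal N_{v,w}\times\mathbb A^{\ell(v)}$ for some $v$; see [KL, Lemma A.4]. By (F3), $X_w$ is Lech-stable as soon as all the $\mathcal N_{v,w}$ are.

## 3. A weighted Lech inequality

For $u\in\mathbb N^r$, define the **weight**
$$\omega(u)=\prod\frac1{(g+1)!},$$
with one factor for each maximal run of $g$ consecutive zeros in $(u_1,\dots,u_r)$. Equivalently, $\omega(u)=\prod1/b!$, where $b$ runs over the multiplicities of the values in the sequence of partial sums $0=s_0\le s_1\le\dots\le s_r$.

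**Lemma 3.1.** *If $f:\mathbb R^r_{\ge0}\to[0,\infty)$ is convex, then*
$$\int_{\mathbb R_{\ge0}^r}f(x)\,dx\le\sum_{u\in\mathbb N^r}\omega(u)f(u).$$

*Proof.* For $x\in\mathbb R^r_{\ge0}$ and $\theta\in[0,1)$, put $p_i=\theta+x_1+\dots+x_i$ for $0\le i\le r$. Define $U(x,\theta)\in\mathbb N^r$ by $U_i=\lfloor p_i\rfloor-\lfloor p_{i-1}\rfloor$. For fixed $x$, this vector takes finitely many values. Its average over $\theta$ is $x$, because $\int_0^1\lfloor a+\theta\rfloor\,d\theta=a$. By convexity,
$$f(x)\le\int_0^1f(U(x,\theta))\,d\theta.$$

Now integrate over $x$. It remains to show that the set $\{(x,\theta):U(x,\theta)=u\}$ has measure $\omega(u)$. The substitution $(x,\theta)\mapsto(p_0,\dots,p_r)$ preserves measure, and carries this set to
$$\{p_0\le\dots\le p_r\ :\ s_i\le p_i<s_i+1\text{ for all }i\}.$$
This is a product of simplices. A value occurring $b$ times among the $s_i$ contributes a simplex of volume $1/b!$. ∎

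**Theorem 3.2.** *Let $B=k[t_1,\dots,t_q]$ with $q\ge1$. Let $J=\bigoplus_{u\in\mathbb N^r}J_u\,y^u$ be a cofinite ideal of $B[y_1,\dots,y_r]$, where the $J_u$ are ideals of $B$. Then:*

**(I)** $\displaystyle\operatorname{vol}_{q+r}(J)\le\sum_u\omega(u)\operatorname{col}(J_u)$;

**(II)** $\displaystyle\operatorname{vol}_{q+r}(J)\le\sum_u\omega(u)\operatorname{vol}_q(J_u)$.

Both sums are finite, since $J_u=B$ for almost all $u$. For $r=0$, part (I) is Lech's inequality for $B$, so (II) is the stronger statement.

*Proof.* For (I), choose a term order. The initial ideal of $J$ is $\bigoplus\operatorname{in}(J_u)y^u$. By Lemma 2.1, passing to it preserves the right side and does not decrease the left side. So we may assume that $J$ is monomial.

Let $\mathcal P$ be its Newton polyhedron. Write exponents as $(a,b,x)\in\mathbb R\times\mathbb R^{q-1}\times\mathbb R^r$, and for $b,x\ge0$ put
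$$f(b,x)=\min\{a:(a,b,x)\in\mathcal P\}.$$
This function is nonnegative and convex. It is finite because $J$ contains a power of $t_1$. By (F4), its integral is $\operatorname{vol}_{q+r}(J)$. Apply Lemma 3.1 in $x$ and then in $b$, using $\omega(b)\le1$. We obtain
$$\operatorname{vol}_{q+r}(J)\le\sum_u\omega(u)\sum_{b\in\mathbb N^{q-1}}f(b,u).$$
For integral $(b,u)$, the value $f(b,u)$ is at most the least $a\in\mathbb N$ with $t^{(a,b)}\in J_u$. That integer is the number of monomials of the form $t^{(a,b)}$ outside $J_u$. Hence the inner sum is at most $\operatorname{col}(J_u)$.

For (II), fix $N\ge1$ and put $K=\bigoplus(J_u)^Ny^u$. This is a cofinite ideal, because $J_u$ increases with $u$. For each $c\in\{0,\dots,N-1\}^r$ we have
$$(K^n)_u=\sum_{u^1+\dots+u^n=u}(J_{u^1}\cdots J_{u^n})^N\subseteq(J^{nN})_{Nu}\subseteq(J^{nN})_{Nu+c}.$$
Summing colengths over $u$ and $c$ gives $\operatorname{col}(J^{nN})\le N^r\operatorname{col}(K^n)$. Divide by $n^{q+r}$, let $n\to\infty$, and apply (I) to $K$:
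$$N^q\operatorname{vol}_{q+r}(J)\le\operatorname{vol}_{q+r}(K)\le\sum_u\omega(u)\operatorname{col}\big((J_u)^N\big).$$
Finally, divide by $N^q$ and let $N\to\infty$. ∎

## 4. Stability of determinantal and Schubert varieties

### 4.1. The chain criterion

Let $L$ be a finite graded poset with least element $\hat0$ and greatest element $\hat1$. The **length** of an interval is the number of steps in any of its maximal chains. Call $L$ **tame** if every interval of length $g$ has at most $g!$ maximal chains.

Distributive lattices are tame. Indeed, an interval of length $g$ is the lattice of order ideals of a poset with $g$ elements, and its maximal chains are the linear extensions of that poset.

**Theorem 4.1.** *Let $L$ be a tame poset of length $d\ge1$, and put $\Pi=L\setminus\{\hat0\}$. Let $\mathfrak a$ be an ideal of $S=k[x_p:p\in\Pi]$. Suppose that, for some term order, $\operatorname{in}(\mathfrak a)$ contains $x_px_{p'}$ for all incomparable $p,p'\in\Pi$. Then $S/\mathfrak a$ satisfies $\mathrm L_d$.*

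**Example 4.2.** The bound $g!$ cannot be raised. Suppose that $\mathfrak a$ is generated by the incomparable products. The multiplicity of $S/\mathfrak a$ at the origin is then the number of maximal chains of $L$, and $\mathrm L_d$ forces this number to be at most $d!$. Boolean lattices give equality.

**Example 4.3.** A squarefree initial ideal with shellable complex does not by itself imply stability. The cone over the rational normal curve of degree $n$ degenerates to the Stanley–Reisner ring of a path with $n$ edges. Testing maximal ideals shows that this cone is not Lech-stable for $n>2$, and not semistable for $n>6$.

### 4.2. The stability theorems

Let $\Pi$ be a finite poset. A **graded algebra with straightening law** (ASL) on $\Pi$ is a graded $k$-algebra generated by homogeneous elements $x_p$, $p\in\Pi$, of positive degree, with two properties. First, the monomials supported on chains form a basis. Second, if $p,p'$ are incomparable, each basis monomial in the expansion of $x_px_{p'}$ has a factor $x_c$ with $c<p$ and $c<p'$.

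**Theorem 4.4.** *The spectrum of a graded ASL on a distributive lattice is Lech-stable. This applies to:*

* *$k[X]/I_t(X)$, for a generic $m\times n$ matrix $X$ and its minors of any size $t$;*
* *the ring defined by the Pfaffians of any fixed size of a generic alternating matrix;*
* *Hibi rings;*
* *the Plücker coordinate rings of Grassmannians and of their Schubert varieties.*

**Theorem 4.5.** *If $G/P$ is minuscule, for instance a Grassmannian, then all its Schubert varieties and Kazhdan–Lusztig varieties are Lech-stable.*

A permutation is **covexillary** if it avoids the pattern $3412$.

**Theorem 4.6.** *Let $w\in S_n$ be covexillary. Then the Schubert variety $X_w$ in the variety of complete flags in $k^n$ is Lech-stable, and so is $\mathcal N_{v,w}$ for every $v\le w$.*

**Example 4.7.** The $4\times4$ matrices of rank at most two form a variety of dimension $12$, with multiplicity $20$ at the origin. Lech's inequality gives $e(I)\le20\cdot12!\cdot\operatorname{length}(R/I)$. Theorem 4.4 replaces $20$ by the optimal constant $1$.

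## 5. Stability of Coulomb branches and symmetric powers

### 5.1. The chamber criterion

Split $\{1,\dots,r\}$ into consecutive blocks of sizes $n_1,\dots,n_s$, where $r\ge1$, and let $W=S_{n_1}\times\dots\times S_{n_s}$. For $m\ge1$, this group acts on $\mathbb Z^r$ and on
$$B_m=k[t_{ia}:1\le i\le r,\ 1\le a\le m]$$
by permuting the index $i$. Let $W_\lambda$ be the stabilizer of $\lambda\in\mathbb Z^r$.

A vector is **dominant** if it is weakly decreasing on each block. Write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of vectors $e_i-e_j$ with $i<j$ in the same block. For dominant vectors, it is standard that this puts $\nu$ in the convex hull of $W\lambda$.

Set $\lambda_0=0$. A **chamber** is one of the $(r+1)!$ closed cones in $\mathbb R^r$ obtained by prescribing the order of the numbers $\lambda_0,\lambda_1,\dots,\lambda_r$. Let $\Lambda$ be either the set of all dominant vectors in $\mathbb Z^r$, or the set of those in $\mathbb N^r$.

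**Theorem 5.1.** *Put $B=B_m$. Let $A$ be a finitely generated algebra with a linear isomorphism $\bigoplus_{\lambda\in\Lambda}B^{W_\lambda}\to A$. Write it as $f\mapsto[f]_\lambda$ on the summand $\lambda$, and suppose that $[1]_0=1$. Assume that:*

**(a)** *$[f]_\lambda[g]_\mu$ has components only in summands $\nu\le\lambda+\mu$;*

**(b)** *if $\lambda$ and $\mu$ lie in a common chamber, its component in the summand $\lambda+\mu$ is $[fg]_{\lambda+\mu}$;*

**(c)** *each ring $B^{W_\lambda}$ satisfies $\mathrm L_{mr}$.*

*Then $A$ satisfies $\mathrm L_{(m+1)r}$.*

For $m=1$, condition (c) is automatic, because each $B_1^{W_\lambda}$ is a polynomial ring.

### 5.2. The stability theorems

Take a finite quiver, possibly with loops and multiple arrows, together with dimension vectors $(n_i)$ and $(n_i')$. Its **quiver gauge theory** is the pair
$$\mathbf G=\prod_iGL_{n_i}(\mathbb C),\qquad\mathbf N=\bigoplus_{i\to j}\operatorname{Hom}(\mathbb C^{n_i},\mathbb C^{n_j})\oplus\bigoplus_i\operatorname{Hom}(\mathbb C^{n'_i},\mathbb C^{n_i}).$$
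The associated **Coulomb branch** is an irreducible affine variety of dimension $2\sum n_i$, constructed in [BFN1]. The properties that we use are recalled in Section 6.5.

**Theorem 5.2.** *The following complex varieties are Lech-stable:*

**(I)** *the Coulomb branch of any quiver gauge theory;*

**(II)** *the closure of any $G[[t]]$-orbit in the affine Grassmannian of an adjoint simple group $G$ of type ADE;*

**(III)** *the closure of any conjugacy class of nilpotent $n\times n$ matrices.*

**Theorem 5.3.** *If $X$ is a smooth quasi-projective variety over $k$, then $X^n/S_n$ is Lech-stable for every $n$.*

**Example 5.4.** Take one vertex and no arrows, with $n_1=1$ and $n_1'=n$. The Coulomb branch is the surface $xy=t^n$. The proof of Theorem 5.1 degenerates it to $xy=0$, which has one plane for each of the two chambers. The monomials $t^a$ lie on both planes and receive weight $1/2$ from each. This recovers the Lech-stability of the $A_{n-1}$ singularity, known from [MS].

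## 6. Proofs of the main theorems

### 6.1. Proof of Theorem 4.1

Let $D$ be the quotient of $S$ by all incomparable products. It is reduced of dimension $d$, and it surjects onto $S/\operatorname{in}(\mathfrak a)$. By Lemma 2.1, it suffices to prove $\operatorname{vol}_d(I)\le\operatorname{col}(I)$ for cofinite monomial ideals $I\subseteq D$.

Put $B=k[x_{\hat1}]$. Since $\hat1$ is comparable to every element,
$$D=\bigoplus_{\mathbf m}B\,\mathbf m,\qquad I=\bigoplus_{\mathbf m}I_{\mathbf m}\,\mathbf m.$$
Here $\mathbf m$ runs over the monomials supported on chains of $L\setminus\{\hat0,\hat1\}$, and each $I_{\mathbf m}$ is an ideal of $B$.

The minimal primes of $D$ correspond to the maximal chains $C=(\hat0<c_1<\dots<c_{d-1}<\hat1)$. The quotient belonging to $C$ is $B[x_{c_1},\dots,x_{c_{d-1}}]$. The image of $I$ in it is the sum of those $I_{\mathbf m}\mathbf m$ with $\mathbf m$ supported on $C$.

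Suppose that $\mathbf m$ has support $a_1<\dots<a_s$. Put $a_0=\hat0$ and $a_{s+1}=\hat1$, and let $g_j$ be the length of $[a_j,a_{j+1}]$. Read the exponents of $\mathbf m$ along any maximal chain containing its support. There are exactly $g_j-1$ zeros between $a_j$ and $a_{j+1}$, so this exponent vector has weight $\prod_j1/g_j!$. Now (F1) and Theorem 3.2(I) give
$$\operatorname{vol}_d(I)\le\sum_{\mathbf m}\frac{\#\{C:C\supseteq\operatorname{supp}\mathbf m\}}{g_0!\,g_1!\cdots g_s!}\operatorname{col}(I_{\mathbf m}).$$

Choosing such a chain $C$ amounts to choosing a maximal chain in each interval $[a_j,a_{j+1}]$. Since $L$ is tame, every fraction is at most one. Hence $\operatorname{vol}_d(I)\le\sum_{\mathbf m}\operatorname{col}(I_{\mathbf m})=\operatorname{col}(I)$. ∎

### 6.2. Straightening laws; proofs of Theorems 4.4 and 4.5

*Proof of Theorem 4.4.* Let $A$ be a graded ASL on a distributive lattice $\Pi$ whose maximal chains have $d$ elements. Then $A$ is Cohen–Macaulay of dimension $d$ [BV, Chapter 5]. Being positively graded, it is equidimensional. Adjoining a new least element to $\Pi$ gives a distributive lattice $L$ of length $d$.

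Order the variables by a linear extension of $\Pi$. Compare monomials first by their degree in $A$, and then reverse lexicographically. In the straightening relation for $x_px_{p'}$, every other monomial has the same degree and contains a variable smaller than both $x_p$ and $x_{p'}$. So $x_px_{p'}$ is the initial term, and Theorem 4.1 applies.

Each listed ring is either $k$ or a graded ASL on a distributive lattice. See [BV, Theorems 5.3 and 5.4] for determinantal and Plücker coordinate rings, [DEP] for Pfaffian rings, and [H] for Hibi rings. ∎

*Proof of Theorem 4.5.* For minuscule $G/P$, the Bruhat order on the Schubert varieties is a distributive lattice, graded by $\ell$ [P]. Standard monomial theory [Se, GL] provides homogeneous coordinates $p_\tau$ on $G/P$, indexed by this lattice, with the following properties.

* On $\mathcal N_{v,w}$, the coordinate $p_\tau$ vanishes unless $v\le\tau\le w$.
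* The variety $\mathcal N_{v,w}$ is a closed subvariety of the affine chart $p_v\ne0$.
* For incomparable $\tau,\phi$ there is a relation $p_\tau p_\phi=\sum c_{\alpha\beta}\,p_\alpha p_\beta$, in which each $\alpha$ is smaller than both $\tau$ and $\phi$, and each $\beta$ is larger than both.

If $v=w$, then $\mathcal N_{v,w}$ is a point. Otherwise, let $L=[v,w]$. The functions $x_\tau=p_\tau/p_v$, for $v<\tau\le w$, generate $k[\mathcal N_{v,w}]$.

Use the degree reverse lexicographic order for a linear extension of $L\setminus\{v\}$. Divide the relation for $\tau,\phi\in L$ by $p_v^2$ and restrict it to $\mathcal N_{v,w}$. A surviving term on the right either has degree less than two, or contains a variable smaller than both $x_\tau$ and $x_\phi$. So the initial term is $x_\tau x_\phi$.

The poset $L$ is tame of length $\dim\mathcal N_{v,w}$. Hence Theorem 4.1 shows that $\mathcal N_{v,w}$ is Lech-stable. By Section 2.3, so is $X_w$. ∎

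### 6.3. Ladder determinantal ideals; proof of Theorem 4.6

Consider finite sets $\mathsf R_1\subseteq\dots\subseteq\mathsf R_s$ and $\mathsf C_1\supseteq\dots\supseteq\mathsf C_s$, and integers $0\le\rho_a<\min(|\mathsf R_a|,|\mathsf C_a|)$. Put $Y=\bigcup_a\mathsf R_a\times\mathsf C_a$. Let $K\subseteq k[z_{ij}:(i,j)\in Y]$ be the ideal generated by the $(\rho_a+1)$-minors of the matrices $(z_{ij})_{\mathsf R_a\times\mathsf C_a}$, for all $a$. The identification with a Grassmannian Kazhdan–Lusztig variety in the next proof is well known.

**Lemma 6.1.** *The ideal $K$ defines a Lech-stable variety. Its codimension is the size of the smallest Young diagram containing all the rectangles $(|\mathsf R_a|-\rho_a)\times(|\mathsf C_a|-\rho_a)$.*

*Proof.* Put $\mathsf R=\mathsf R_{s+1}=\mathsf R_s$, $\mathsf C=\mathsf C_0=\mathsf C_1$, and $\mathsf R_0=\mathsf C_{s+1}=\emptyset$. Take a vector space with basis indexed by $\mathsf R\sqcup\mathsf C$. Divide the basis into layers
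$$(\mathsf R_{a+1}\setminus\mathsf R_a)\sqcup(\mathsf C_a\setminus\mathsf C_{a+1}).$$
List these layers in the order $a=s,s-1,\dots,0$, and within each layer list the elements of $\mathsf R$ first.

This ordered basis defines a complete flag. The span $E_a$ of the basis vectors indexed by $(\mathsf R\setminus\mathsf R_a)\sqcup\mathsf C_a$ is a member of the flag. Moreover, $i\in\mathsf R$ comes after $j\in\mathsf C$ exactly when $(i,j)\in Y$. Therefore the subspaces
$$V=\operatorname{span}\Big\{e_j+\sum_{i:(i,j)\in Y}z_{ij}e_i\ :\ j\in\mathsf C\Big\}$$
form an opposite Schubert cell in the Grassmannian of $|\mathsf C|$-planes.

The intersection $V\cap E_a$ is the kernel of the matrix $(z_{ij})_{\mathsf R_a\times\mathsf C_a}$. In the matrix of the projection of $V$ modulo $E_a$, eliminate the identity block indexed by $\mathsf C\setminus\mathsf C_a$. This shows that $K$ is the determinantal ideal of the Schubert conditions
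$$\dim(V\cap E_a)\ge|\mathsf C_a|-\rho_a\qquad(1\le a\le s).$$
Such conditions define a reduced Schubert variety [F]. Its codimension partition is, up to transposition, the union of the stated rectangles. So $K$ is the ideal of a Grassmannian Kazhdan–Lusztig variety, and Theorem 4.5 applies. ∎

*Proof of Theorem 4.6.* The longest permutation gives a smooth variety, so we exclude it. We recall the degeneration of [LY] in the form needed here.

Number matrix rows from the bottom. The cell $\Omega_v$ consists of the matrices $Z$ with a $1$ in each position $(n+1-v(j),j)$, zeros above and to the right of each $1$, and variables $z_{ij}$ elsewhere. There are $\binom n2-\ell(v)$ variables. Put
$$r^w_{ij}=\#\{c\le j:w(c)\ge n+1-i\}.$$
On $\mathcal N_{v,w}$, the southwest $i\times j$ submatrix of $Z$ has rank at most $r_{ij}^w$. Also, $v\le w$ implies $r^v_{ij}\le r^w_{ij}$.

We use two facts from [F, §9], translated to covexillary permutations as in [LY]. First, the boxes $(i_a,j_a)$ of the essential set of $w$ can be numbered so that $i_1\le\dots\le i_s$ and $j_1\ge\dots\ge j_s$. Second, the rectangles
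$$(i_a-r^w_{i_aj_a})\times(j_a-r^w_{i_aj_a})\tag{6.1}$$
are nonempty, and their union is a Young diagram with $\binom n2-\ell(w)$ boxes.

The southwest $i_a\times j_a$ submatrix of $Z$ contains $r^v_{i_aj_a}$ of the $1$'s. Delete the rows and columns of these $1$'s. The remaining rows and columns are
$$\begin{aligned}\mathsf R_a&=\{i\le i_a:\text{the $1$ in row $i$ lies in a column }>j_a\},\\ \mathsf C_a&=\{j\le j_a:\text{the $1$ in column $j$ lies in a row }>i_a\}.\end{aligned}$$
The sets $\mathsf R_a$ increase, the sets $\mathsf C_a$ decrease, and every entry of $Z$ in $\mathsf R_a\times\mathsf C_a$ is a variable.

Put $\rho_a=r^w_{i_aj_a}-r^v_{i_aj_a}$. The rectangles of Lemma 6.1 are then exactly those in (6.1). Let $D$ be the quotient of $k[\Omega_v]$ by the corresponding ideal $K$. By Lemma 6.1 and (F3), $D$ satisfies $\mathrm L_d$ with $d=\ell(w)-\ell(v)$.

Let $\delta$ be a $(\rho_a+1)$-minor on $\mathsf R_a\times\mathsf C_a$. Restoring the deleted rows and columns gives a minor $\tilde\delta$ of $Z$ of size $r^w_{i_aj_a}+1$, which vanishes on $\mathcal N_{v,w}$. The terms of $\tilde\delta$ that use all its $1$'s add up to $\pm\delta$. Every other term has larger total degree.

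Every minor of $Z$ is homogeneous for the positive grading $\deg z_{ij}=n+1-v(j)-i$. Give $z_{ij}$ the positive weight $2\deg z_{ij}-1$. The part of $\tilde\delta$ of highest weight is then its part of lowest total degree, namely $\pm\delta$. So, for the filtration by this weight, $D$ surjects onto $\operatorname{gr}k[\mathcal N_{v,w}]$. Lemma 2.1 and Section 2.3 complete the proof. ∎

### 6.4. Proof of Theorem 5.1

Put $d=(m+1)r$.

*Step 1: the degeneration.* Define
$$h(\lambda)=\sum_{0\le i<j\le r}|\lambda_i-\lambda_j|.$$
This function is convex and $W$-invariant, and $h(\lambda+\mu)\le h(\lambda)+h(\mu)$. Equality holds exactly when $(\lambda_i-\lambda_j)(\mu_i-\mu_j)\ge0$ for all $i,j$, that is, when $\lambda$ and $\mu$ lie in a common chamber. In that case, every chamber containing $\lambda+\mu$ contains both $\lambda$ and $\mu$.

Order the monoid
$$\Gamma=\{(c,\lambda)\in\mathbb Z\times\mathbb Z^r:c\ge h(\lambda)\}$$
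lexicographically. This is a well-ordering, since $c\ge0$ and each $c$ occurs with finitely many $\lambda$. Put $\hat\lambda=(h(\lambda),\lambda)$, and let $A_{\le\gamma}$ be the span of the $[f]_\lambda$ with $\hat\lambda\le\gamma$.

If $\nu\le\lambda+\mu$ in $\Lambda$, then $h(\nu)\le h(\lambda+\mu)$ by convexity and invariance. Also, $\nu$ is lexicographically at most $\lambda+\mu$. Hence
$$\hat\nu\le\widehat{\lambda+\mu}\le\hat\lambda+\hat\mu.$$
Both are equalities exactly when $\nu=\lambda+\mu$ and $\lambda,\mu$ lie in a common chamber. By (a) and (b), we have defined a filtration, and its associated graded ring is
$$D=\bigoplus_{\lambda\in\Lambda}B^{W_\lambda}z^\lambda,\qquad fz^\lambda\cdot gz^\mu=\begin{cases}fg\,z^{\lambda+\mu}&\text{if $\lambda,\mu$ lie in a common chamber,}\\0&\text{otherwise.}\end{cases}$$

*Step 2: the components.* Call a chamber **admissible** if its lattice points lie in $\Lambda$. The admissible chambers cover $\Lambda$. For such a chamber $\sigma$, let $D_\sigma$ be the sum of the summands of $D$ with $\lambda\in\sigma$. This is a subring of $D$. By Step 1, the other summands form an ideal, so $D_\sigma$ is also a quotient of $D$.

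List $\lambda_0,\dots,\lambda_r$ in the increasing order prescribed by $\sigma$, and let $u^\sigma(\lambda)$ be the vector of successive differences. This identifies $\sigma\cap\mathbb Z^r$ with $\mathbb N^r$. Writing $z^\lambda=y^{u^\sigma(\lambda)}$, we obtain
$$B^W[y_1,\dots,y_r]\subseteq D_\sigma\subseteq B[y_1,\dots,y_r].$$
Thus $D_\sigma$ is a finitely generated domain of dimension $d$, and $B[y]$ is finite over it. This extension has rank one, because $Bz^\lambda\subseteq D_\sigma$ for $\lambda$ in the interior of $\sigma$.

The ring $D$ is generated by the subrings $D_\sigma$, and it embeds in the product of the quotients $D_\sigma$. So $D$ is finitely generated and reduced of dimension $d$, with components $\operatorname{Spec}D_\sigma$.

*Step 3: the weights.* Fix $\lambda\in\Lambda$, and let $b_1,b_2,\dots$ be the multiplicities of the values among $\lambda_0,\dots,\lambda_r$. Exactly $\prod b_j!$ chambers contain $\lambda$. For each of them, $\omega(u^\sigma(\lambda))=1/\prod b_j!$.

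The group $W_\lambda$ permutes these chambers freely. Each orbit contains at most one admissible chamber, since admissibility fixes the order within each block. Therefore
$$\sum_{\sigma\ni\lambda,\ \sigma\text{ admissible}}\omega(u^\sigma(\lambda))\le\frac1{|W_\lambda|}.\tag{6.2}$$

*Step 4: the estimate.* Let $I=\bigoplus I_\lambda z^\lambda$ be a homogeneous cofinite ideal of $D$. Here $I_\lambda$ is a subspace of finite codimension in $B^{W_\lambda}$. The extension $B^{W_\lambda}\subseteq B$ has rank $|W_\lambda|$. So (F2) and (c) give
$$\operatorname{vol}_{mr}(I_\lambda B)=|W_\lambda|\operatorname{vol}_{mr}(I_\lambda B^{W_\lambda})\le|W_\lambda|\dim_k(B^{W_\lambda}/I_\lambda).\tag{6.3}$$

For admissible $\sigma$, let $J^\sigma\subseteq B[y]$ be the ideal generated by the image of $I$ in $D_\sigma$. It is cofinite and homogeneous in $y$. Its coefficient ideal at $u^\sigma(\lambda)$ contains $I_\lambda B$. By (F1), (F2) and Theorem 3.2(II),
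$$\operatorname{vol}_d(I)=\sum_\sigma\operatorname{vol}_d(J^\sigma)\le\sum_{\lambda\in\Lambda}\ \sum_{\sigma\ni\lambda}\omega(u^\sigma(\lambda))\operatorname{vol}_{mr}(I_\lambda B),$$
where $\sigma$ runs over admissible chambers. By (6.2) and (6.3), the right side is at most
$$\sum_\lambda\dim_k(B^{W_\lambda}/I_\lambda)=\operatorname{col}(I).$$
Lemma 2.1 now shows that $A$ satisfies $\mathrm L_d$. ∎

### 6.5. Conclusion of the proofs

*Proof of Theorem 5.2.* Let $A$ be the coordinate ring of the Coulomb branch, and let $r=\sum n_i$. If $r=0$, the variety is a point. Otherwise, take $m=1$, and let $\Lambda$ be the set of all dominant coweights of $\mathbf G$.

We use the following results of [BFN1, Lemma 2.6, Theorem 4.1, Propositions 6.1 and 6.2]. The ring $A$ is filtered by the partially ordered set $\Lambda$, with graded pieces $B_1^{W_\lambda}$. Lifting these pieces gives a linear isomorphism $\bigoplus B_1^{W_\lambda}\to A$ with $[1]_0=1$, and
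$$[f]_\lambda[g]_\mu=[a_{\lambda\mu}fg]_{\lambda+\mu}+(\text{terms with }\nu<\lambda+\mu).$$
Here $a_{\lambda\mu}$ is a product of powers of those weights of $\mathbf N$ that take values of strictly opposite signs on $\lambda$ and $\mu$.

The nonzero weights of $\mathbf N$ have the form $\lambda\mapsto\lambda_i-\lambda_j$ with $0\le i,j\le r$. So $a_{\lambda\mu}=1$ when $\lambda$ and $\mu$ lie in a common chamber. By Theorem 5.1, $A$ satisfies $\mathrm L_{2r}$. This proves (I).

Each point of an orbit closure $\overline{\mathrm{Gr}^\lambda}$ is a translate of a point $t^\mu$, with $\mu\le\lambda$ dominant. Near $t^\mu$, the orbit closure is the product of an affine space and the transversal slice $\overline{\mathcal W}{}^\lambda_\mu$, which is the affine analogue of $\mathcal N_{v,w}$. In type ADE, this slice is the Coulomb branch of a quiver gauge theory [BFN2, Theorem 3.10]. So (II) follows from (I) and (F3).

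Finally, G. Lusztig [Lu] showed that each nilpotent orbit closure in $\mathfrak{gl}_n$ is isomorphic to an open subset of some $\overline{\mathrm{Gr}^\lambda}$ of type $A_{n-1}$. This gives (III). ∎

*Proof of Theorem 5.3.* We show by induction on $m$ that $B_m^W$ satisfies $\mathrm L_{mr}$ for every $W$ as in Section 5.1. For $m=1$, it is a polynomial ring.

For the inductive step, write $B_{m+1}=B_m[z_1,\dots,z_r]$. Let $\Lambda$ be the set of dominant vectors in $\mathbb N^r$. For $f\in B_m^{W_\lambda}$, put
$$[f]_\lambda=\sum_{\pi\in W/W_\lambda}\pi(fz^\lambda).$$
This defines a linear isomorphism $\bigoplus_\lambda B_m^{W_\lambda}\to B_{m+1}^W$. Its inverse reads off the coefficients of the dominant monomials in $z$.

The exponents of $z$ in $[f]_\lambda[g]_\mu$ have the form $\pi\lambda+\pi'\mu\le\lambda+\mu$. Equality requires $\pi\lambda=\lambda$ and $\pi'\mu=\mu$. This gives conditions (a) and (b). Condition (c) holds by induction, because $W_\lambda$ is again a product of symmetric groups on consecutive blocks. Theorem 5.1 completes the induction.

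Now let $\dim X=m$, which we may assume is positive. Consider a point of $X^n/S_n$ consisting of distinct points of $X$ with multiplicities $n_1,\dots,n_s$. Its completed local ring is the completion at the origin of $B_m^W$, where $W=\prod S_{n_i}$. The theorem follows from (F3). ∎

## 7. Problems and final remarks

Colengths are unchanged by extension of the ground field. Hence $\mathrm L_d$ descends from an algebraic closure, and Theorem 4.4 holds over every field.

Our results do not cover all Schubert varieties, even in type A.

**Problem 7.1.** Is every Schubert variety in the complete flag variety Lech-stable?

The proof of Theorem 4.1 uses the fact that a monomial has the same weight on every component containing it. For an initial complex that is not an order complex, we do not know in general how to choose the weights.

**Problem 7.2.** Is the variety of symmetric $n\times n$ matrices of rank at most $r$ Lech-stable for all $n$ and $r$? Are all Schubert varieties in Lagrangian Grassmannians Lech-stable?

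**Example 7.3.** The first question has a positive answer for $r=1$. Let $L$ be the poset of intervals $[i,j]\subseteq\{1,\dots,n\}$, together with the empty set, ordered by inclusion. It has length $n$. An interval of $L$ of length $g\ge1$ has $2^{g-1}$ maximal chains if it starts at $\hat0$, and is distributive otherwise. So $L$ is tame.

Give the entry $x_{ij}=x_{ji}$ the weight $n^2-(j-i)^2$, and refine this to a term order. Incomparable intervals can be written as $[i,j]$ and $[i',j']$ with $i<i'$ and $j<j'$. In the minor $x_{ij}x_{i'j'}-x_{ij'}x_{i'j}$, the weight of the first term exceeds that of the second by $2(i'-i)(j'-j)>0$. Hence Theorem 4.1 applies.

**Problem 7.4.** Does Theorem 5.2(II) hold for groups that are not simply laced?
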